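\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Improved-Group Optimality in School Choice with Priority Adjustments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

This note concerns school choice problems in which a policy modifies the schools' priority orders. Kitahara and Okumura (2026a) prove that the efficiency-adjusted deferred acceptance algorithm selects a matching that is optimal, among weakly stable matchings, for every group that includes the students favored by the modification. We give a short, self-contained proof. We merge a competing matching with the deferred acceptance outcome by letting each student keep the better of her two assignments. The merged matching is still a competitor in the smaller problem left after one round, so a single induction completes the argument. The only result taken as known is that deferred acceptance is stable.

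\newpage

\section{Introduction}

This note considers a market in which each school ranks the students twice, before and after a policy intervention. For instance, the original order may follow test scores, and the adjusted order may follow test scores plus bonus points. Weak stability protects a student's priority over another student only if the two orders agree on it. A student is improved if the adjustment moves her ahead of somebody at some school.

The main theorem of Kitahara and Okumura (2026a) concerns the efficiency-adjusted deferred acceptance (EADA) algorithm in this market. It says that the outcome is weakly stable, and that no weakly stable matching Pareto dominates it for a group that includes every improved student, whatever happens to the students outside the group.\footnote{An earlier version of the theorem appears in Kitahara and Okumura (2023). We know of no other treatment.} It follows that the mechanism is responsive to affirmative action, a property that no stable mechanism has (Kojima 2012).

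Their proof follows the sequence of matchings generated by the algorithm. It imports two lemmas from Kitahara and Okumura (2026b): the sequence is monotone, and each of its terms is stable under the priorities common to the two orders. It then compares a fixed competing matching with each term. In each round, it finds a displaced student by counting, examines when the students and the school involved are removed, and traces deleted schools back to earlier rounds.

We simplify this in three ways. First, we modify the competitor, giving each student the better of her assignments under the competitor and under deferred acceptance. The new competitor coincides with the EADA outcome on the students removed in the first round, so it restricts to the remaining problem. Hence only one round has to be examined.

Second, we need no separate monotonicity lemma. The statement that we prove by induction counts the deferred acceptance outcome as a competitor, so the fact that EADA improves on it is a special case. We do not even use the student-optimality of deferred acceptance.

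Third, the intermediate matchings and their stability play no role. One count of seats gives both the restriction to the remaining problem and the non-wastefulness of the final outcome.

The tools come from earlier work. The algorithm is due to Kesten (2010). Its formulation by successive removal of underdemanded schools is due to Tang and Yu (2014), as is the observation that students at those schools cannot gain from a Pareto improvement (Claim 1 below). Taking the better of two assignments is the operation in Conway's lattice theorem (Knuth 1976). The closest idea is that of Reny (2022), who also uses this operation. For the case in which every priority may be waived, he shows that a matching can benefit a student relative to EADA only by violating the priority of a student whom it harms. Our induction hypothesis adapts this property to the case in which a partial order of priorities must be respected. Our contribution is the short induction that proves it, together with the observation that the theorem of Kitahara and Okumura follows at once.

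\section{Model}

\subsection{Basic Setting}

There are finite sets $I$ of students and $S$ of schools, and school $s$ has $q_s\geq 1$ seats. Student $i$ has a strict linear order $P_i$ on $S\cup\{\emptyset\}$, where $\emptyset$ stands for being unmatched, and $R_i$ is the corresponding weak relation. Her \textbf{list} consists of the schools that she prefers to $\emptyset$. A \textbf{matching} is a map $\mu:I\rightarrow S\cup\{\emptyset\}$ such that $\mu(s)=\{i\in I\mid \mu(i)=s\}$ has at most $q_s$ members for each $s\in S$.

Student $i$ \textbf{desires} school $s$ at $\mu$ if $sP_i\mu(i)$. A matching $\mu$ is \textbf{individually rational} if $\mu(i)R_i\emptyset$ for all $i$, and \textbf{non-wasteful} if every school desired by some student is full. Let $\succ=(\succ_s)_{s\in S}$ be a profile of strict partial orders on $I$. Student $i$ has \textbf{justified envy} toward $j$ at $\mu$ under $\succ$ if she desires the school $s=\mu(j)$ and $i\succ_s j$. A matching without such envy is \textbf{fair} under $\succ$. It is \textbf{stable} under $\succ$ if it is also individually rational and non-wasteful.

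We write $\nu\geq\mu$ if $\nu(i)R_i\mu(i)$ for all $i\in I$. We say that $\nu$ \textbf{Pareto dominates} $\mu$ \textbf{for} $I'\subseteq I$ if $\nu(i)R_i\mu(i)$ for all $i\in I'$, with a strict preference for some $i\in I'$.

\subsection{Two Priority Orders and Weak Stability}

Let $\succ^O$ and $\succ^A$ be profiles of linear orders on $I$, called the original and the adjusted priorities. A matching $\mu$ is \textbf{weakly stable} under $(\succ^O,\succ^A)$ if it is individually rational and non-wasteful, and $j\succ^O_{\mu(j)}i$ whenever $i$ has justified envy toward $j$ at $\mu$ under $\succ^A$. Because the orders are linear, this is the same as stability under the school-by-school intersection $\succ^O\cap\succ^A$, which is a profile of strict partial orders. A weakly stable matching is \textbf{$I'$-optimally weakly stable} if no weakly stable matching Pareto dominates it for $I'$.

Student $i$ is \textbf{improved} if $j\succ^O_s i$ and $i\succ^A_s j$ for some $j$ and $s$. The set of improved students is denoted by $I(\succ^O,\succ^A)$.

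\subsection{EADA Algorithm}

A \textbf{problem} is a tuple $G=(I,S,P,q,\succ,\succ^*)$, where each $\succ_s$ is a strict partial order and $\succ^*_s$ is a linear order containing it.

Let $DA(G)$ be the outcome of student-proposing deferred acceptance under $\succ^*$. In each step, every student who is not currently held applies to the best school on her list that has not rejected her, if there is one. Among its held students and new applicants, each school keeps those ranked highest by $\succ^*_s$, up to its capacity, and rejects the others. The matching $DA(G)$ is stable under $\succ^*$ (Gale and Shapley 1962).

The EADA outcome $EA(G)$ is defined recursively. If $I$ is empty, it is the empty matching. Otherwise, let $\mu=DA(G)$ and
\begin{gather*}
S^+=\{s\in S\mid \text{some student desires }s\text{ at }\mu\},\\
I^+=\{i\in I\mid \mu(i)\in S^+\},\qquad E=I\setminus I^+.
\end{gather*}
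The schools outside $S^+$ are called underdemanded. School $s$ is \textbf{closed} to student $j$ if $i\succ_s j$ for some $i\in E$ who desires $s$ at $\mu$. The \textbf{reduced problem} $G^+$ is obtained by restricting $G$ to $I^+$ and $S^+$ and striking from each student's list the schools closed to her, that is, moving them below $\emptyset$. Then
\begin{equation*}
EA(G)(i)=
\begin{cases}
\mu(i) & \text{if } i\in E,\\
EA(G^+)(i) & \text{if } i\in I^+.
\end{cases}
\end{equation*}
This is a matching, since no student in $E$ takes a seat in $S^+$. We also write $EA(\succ,\succ^*)$ for it. Appendix A.1 checks that $E$ is nonempty, so that the recursion ends, and that this is the algorithm of Kitahara and Okumura (2026a).

\section{Improved-Group Optimality and Responsiveness}

Our goal is the following result.

\begin{theorem}
(Kitahara and Okumura 2026a, Theorem 1) If $I(\succ^O,\succ^A)\subseteq I'\subseteq I$, then $EA(\succ^O\cap\succ^A,\succ^A)$ is $I'$-optimally weakly stable under $(\succ^O,\succ^A)$.
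\end{theorem}

We derive it from a statement about an arbitrary problem $G$.

\begin{definition}
A matching $\nu$ is a \textbf{challenger} in $G$ if it is fair under $\succ$, and every student $i$ who has justified envy at $\nu$ under $\succ^*$ satisfies $\nu(i)\,R_i\,EA(G)(i)$.
\end{definition}

\begin{theorem}
In every problem $G$, the matching $EA(G)$ is stable under $\succ$, and $EA(G)\geq\nu$ for every challenger $\nu$.
\end{theorem}

Appendix A.2 proves Theorem 2 by the induction described in the Introduction.

\medskip
\textbf{Proof of Theorem 1.} Apply Theorem 2 with $\succ^O\cap\succ^A$ as $\succ$ and $\succ^A$ as $\succ^*$. It shows that the outcome $\mu^*$ is weakly stable. Let $\nu$ be weakly stable, with $\nu(i)R_i\mu^*(i)$ for all $i\in I'$. If $i$ has justified envy toward $j$ at $\nu$ under $\succ^A$, then $j\succ^O_{\nu(j)}i$, so $i$ is improved and belongs to $I'$. Thus $\nu$ is a challenger, and $\mu^*\geq\nu$. In particular, $\nu$ does not Pareto dominate $\mu^*$ for $I'$. \textbf{Q.E.D.}

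\medskip
Responsiveness now follows by the argument of Kitahara and Okumura (2026a). Write $\phi^*(\succ^O,\succ^A)=EA(\succ^O\cap\succ^A,\succ^A)$, and let $\succ^{A\prime}$ be a second adjusted profile.

\begin{corollary}
(Kitahara and Okumura 2026a, Theorem 2) Suppose that $i\succ^O_s j$ and $j\succ^{A\prime}_s i$ always imply $j\succ^A_s i$. Then $\phi^*(\succ^O,\succ^{A\prime})$ does not Pareto dominate $\phi^*(\succ^O,\succ^A)$ for any $I'\supseteq I(\succ^O,\succ^A)$.
\end{corollary}

\textbf{Proof.} By hypothesis, $\succ^O\cap\succ^A$ is contained in $\succ^O\cap\succ^{A\prime}$. The matching $\phi^*(\succ^O,\succ^{A\prime})$ is stable under the latter profile, hence under the former, and Theorem 1 applies. \textbf{Q.E.D.}

\section{Concluding Remarks}

The same proof gives two other known results. First, a challenger is not required to be individually rational or non-wasteful, and the proof of Theorem 1 uses only the fairness of $\nu$. Hence every matching that Pareto dominates $\phi^*(\succ^O,\succ^A)$ for some $I'\supseteq I(\succ^O,\succ^A)$ contains envy that both orders justify. Kitahara and Okumura (2026a) obtain this through their Proposition 2, which uses a separate procedure for filling vacant seats.

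Second, any $\nu\geq EA(G)$ that is stable under $\succ$ is a challenger, and therefore equals $EA(G)$. This is the constrained efficiency of EADA under partial orders (Kitahara and Okumura 2026b, Theorem 1). Within the induction, transitivity of $\succ$ is used only to show that the outcome is fair. It cannot simply be dropped there, since that paper shows that EADA may be unstable when priorities are merely acyclic.

\section*{References}

\begin{description}
\item Gale, D., Shapley, L.S. 1962. College admissions and the stability of marriage. American Mathematical Monthly 69(1), 9--15.

\item Kesten, O. 2010. School choice with consent. Quarterly Journal of Economics 125(3), 1297--1348.

\item Kitahara, M., Okumura, Y. 2023. School choice with multiple priorities. arXiv:2308.04780.

\item Kitahara, M., Okumura, Y. 2026a. School choice problems with priority adjustments. arXiv:2609.12558.

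\item Kitahara, M., Okumura, Y. 2026b. Stable improvement cycle mechanism versus efficiency-adjusted deferred acceptance mechanism beyond weak priority orders. arXiv:2609.12543.

\item Knuth, D.E. 1976. Mariages stables et leurs relations avec d'autres probl\`{e}mes combinatoires. Les Presses de l'Universit\'{e} de Montr\'{e}al.

\item Kojima, F. 2012. School choice: Impossibilities for affirmative action. Games and Economic Behavior 75(2), 685--693.

\item Reny, P.J. 2022. Efficient matching in the school choice problem. American Economic Review 112(6), 2025--2043.

\item Tang, Q., Yu, J. 2014. A new perspective on Kesten's school choice with consent idea. Journal of Economic Theory 154, 543--561.
\end{description}

\newpage

\section*{Appendix}

\subsection*{A.1 Details of the EADA algorithm}

First, we recall why $E$ is nonempty when $I$ is. If deferred acceptance involves no application, everybody is unmatched and $E=I$. Otherwise, consider the last step in which an application is made. A student rejected in this step stays unmatched and belongs to $E$. If nobody is rejected in it, a school receiving an application had a vacant seat, and so has never rejected anybody. Then nobody desires that school, and its applicant belongs to $E$.

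Second, unfolding the recursion gives the rounds in Appendix A.2 of Kitahara and Okumura (2026a), with one difference in wording. To decide whether a departing student $i$ desires a remaining school $s$, they use her initial preferences, whereas the recursion uses her current ones. The answers differ only if $s$ was struck from her list earlier, on account of some departing student $h\succ_s i$. In that case, every remaining $j$ with $i\succ_s j$ has $h\succ_s j$, so $s$ is already off the list of $j$. Hence both rules produce the same lists in every round.

\subsection*{A.2 Proof of Theorem 2}

We use induction on $|I|$, the case of no students being trivial. Let $\mu=DA(G)$ and $\mu^*=EA(G)$, and let $S^+$, $I^+$, $E$ and $G^+$ be as in Section 2.3. We begin with a count of seats, in substance that of Tang and Yu (2014).

\begin{claim}
Every matching $\lambda\geq\mu$ assigns the students in $I^+$ to schools in $S^+$, agrees with $\mu$ on $E$, and is individually rational and non-wasteful.
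\end{claim}

\textbf{Proof.} Individual rationality is inherited from $\mu$. A student whose assignment changes moves to a school that she desires at $\mu$, hence to a school in $S^+$. So the students in $I^+$ remain within $S^+$. Since $\mu$ is non-wasteful, $|I^+|=\sum_{s\in S^+}q_s$. They therefore take every seat in $S^+$, and no student in $E$ can move. Finally, a school desired at $\lambda$ is desired at $\mu$, so it is in $S^+$ and is full at $\lambda$. \textbf{Q.E.D.}

\medskip
By the induction hypothesis, the theorem holds for $G^+$. In particular, $EA(G^+)$ is individually rational in $G^+$. Striking schools does not alter how a student ranks the remaining ones and $\emptyset$. Thus she compares any two individually rational matchings of $G^+$ in the same way under her old and her new preferences.

\medskip
\textbf{Step 1.} \textit{If $\lambda$ is a challenger and $\lambda\geq\mu$, then $\mu^*\geq\lambda$.}

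By Claim 1, $\lambda=\mu=\mu^*$ on $E$, and the restriction $\lambda^+$ of $\lambda$ to $I^+$ is a matching of $G^+$. It assigns nobody to a school closed to her, since the student in $E$ who closed that school would have justified envy at $\lambda$ under $\succ$. Hence $\lambda^+$ is individually rational in $G^+$. A school that a student desires at $\lambda^+$ in $G^+$ is then still on her list, so she also desires it at $\lambda$ in $G$. Thus any justified envy at $\lambda^+$, under either profile, is also present at $\lambda$, and $\lambda^+$ is a challenger in $G^+$. The induction hypothesis gives $EA(G^+)\geq\lambda^+$, so $\mu^*\geq\lambda$.

Being fair under $\succ^*$, the matching $\mu$ is itself a challenger. Step 1 therefore yields
\begin{equation}
\mu^*\geq\mu. \label{mono}
\end{equation}

\textbf{Step 2.} \textit{If $\nu$ is any challenger, then $\mu^*\geq\nu$.}

For each student $i$, let $\lambda(i)$ be the better of $\mu(i)$ and $\nu(i)$. Suppose that $\lambda$ exceeds the capacity of a school $s$. Then $\lambda(s)$ is contained in neither $\nu(s)$ nor $\mu(s)$, so there are students $i$ and $j$ with
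\begin{equation*}
s=\mu(i)\,P_i\,\nu(i)\quad\text{and}\quad s=\nu(j)\,P_j\,\mu(j).
\end{equation*}
Since $\mu$ is fair under the linear orders $\succ^*$, we have $i\succ^*_s j$. So $i$ has justified envy toward $j$ at the challenger $\nu$ under $\succ^*$. With (\ref{mono}), this gives $\nu(i)\,R_i\,\mu^*(i)\,R_i\,\mu(i)$, a contradiction. Hence $\lambda$ is a matching.

Now let $i$ have justified envy toward $j$ at $\lambda$, under $\succ$ or $\succ^*$. She desires $\lambda(j)$ at both $\mu$ and $\nu$. Since $\mu$ is fair under both profiles, $\lambda(j)\neq\mu(j)$. So $\lambda(j)=\nu(j)$, and the same envy is present at $\nu$. As $\lambda\geq\nu$, it follows that $\lambda$ is a challenger. As $\lambda\geq\mu$, Step 1 gives $\mu^*\geq\lambda\geq\nu$.

\medskip
\textbf{Step 3.} \textit{The matching $\mu^*$ is stable under $\succ$.}

By (\ref{mono}) and Claim 1, it is individually rational and non-wasteful. Suppose that $i$ desires $s=\mu^*(j)$ at $\mu^*$ and that $i\succ_s j$. By (\ref{mono}), she desires $s$ at $\mu$, so $s\in S^+$ and $j\in I^+$. Since $EA(G^+)$ assigns $j$ to $s$, this school is not closed to $j$. Hence $i\notin E$ and, by transitivity of $\succ_s$, the school is not closed to $i$ either. Then $i$ has justified envy toward $j$ at $EA(G^+)$ in $G^+$ under $\succ$, contrary to the induction hypothesis. \textbf{Q.E.D.}

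\end{document}
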